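\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{question}{Question}
\newtheorem*{shin}{Results of Shin}
\newtheorem{maintheorem}{Main Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\Aff}{\mathbf{A}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}}
\DeclareMathOperator{\pic}{Pic}
\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\dv}{div}
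\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{Res}
\DeclareMathOperator{\ini}{in}

\begin{document}
\title[Degrees of Pencils on Triple Covers]{Degrees of Base-Point-Free Pencils on Triple Covers of Irrational Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $f:X\to Y$ be a triple covering of smooth complex curves of genera $g$ and $q\ge1$, and let $e$ be the invariant of the ruled surface attached to its Tschirnhausen module. Shin proved that a morphism $X\to\PP^1$ not factoring through $f$ has degree at least $(g-3q+2+|e|)/2$ and that, if $g\ge 9q+4$, every degree exceeding this bound by at least $4q$ occurs. We remove the gap $4q$ entirely when $e\ge2q+4$. For arbitrary $e$, and $g$ large in terms of $q$, we show that every degree $d\ge\max\{(g-3q+2+e)/2,\ g/2+2\}$ occurs on every triple cover. The first term is necessary, and the second is optimal up to $1$.
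\end{abstract}

\maketitle

\section{Introduction}

Let $f:X\to Y$ be a triple covering of smooth irreducible complex projective curves, of genera $g$ and $q$ respectively. Following \cite{Shin}, we call a morphism $X\to\PP^1$ \emph{nontrivial} if it does not factor through $f$. Put
\[
b=g-3q+2 .
\]
By the Castelnuovo-Severi inequality, a nontrivial morphism has degree at least $b/2$. The converse problem is the following.

\begin{question}
Given $f$, which integers are degrees of nontrivial morphisms $X\to\PP^1$?
\end{question}

For $q=0$ the answer is due to Maroni \cite{Maroni}; see also \cite{MartensSchreyer} and \cite{Larson}. The analogous question for double coverings was treated by Keem and Ohbuchi \cite{KeemOhbuchi}; cf.~\cite{Fuentes}. From now on $q\ge1$. For general $Y$ and large $g$, Kato, Keem and Ohbuchi \cite{KKO} obtained all degrees $d\ge g-[(3q+1)/2]-1$. Ballico, Keem and Shin \cite{BKS} constructed particular covers having a nontrivial morphism of prescribed degree, and Knutsen and Lelli-Chiesa \cite{KLC} described the pencils on a general primitive cover of an elliptic curve. For an arbitrary triple covering, the best results known to us are those of Shin. Let $\mathcal E^\vee$ be the Tschirnhausen module of $f$, and let $e$ be the $e$-invariant of the ruled surface $S=\PP(\mathcal E)$.

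\begin{shin}[{\cite{Shin}}]
Every nontrivial morphism has degree at least $(b+|e|)/2$. If $g\ge9q+4$, then every integer
\[
d\ge\frac{b+|e|}{2}+4q=\frac{g+5q+|e|}{2}+1
\]
is the degree of a nontrivial morphism.
\end{shin}

This leaves $4q$ degrees undecided on every cover. Our first theorem lowers the existence bound, and it answers the Question completely for all but at most $3q+4$ values of $e$.

\begin{maintheorem}\label{thm:A}
Let $f:X\to Y$ be any triple covering with $q\ge1$.
\begin{enumerate}[(a)]
\item If $e\ge2q+4$, the degrees of nontrivial morphisms are exactly the integers $d\ge(b+e)/2$.
\item For any $e$, there is a nontrivial morphism of each degree
\[
d\ge\max\left\{\frac{b+e}{2},\ \frac{g+q}{2}+3,\ 5q+5\right\}.
\]
\end{enumerate}
\end{maintheorem}

Under Shin's hypothesis $g\ge9q+4$, the term $5q+5$ is redundant. In large genus we come within one of the Brill-Noether bound $g/2+1$, still with no generality assumption on $Y$ or $f$.

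\begin{maintheorem}\label{thm:B}
For each $q\ge1$ there is an integer $g_0(q)$ such that the following hold for every triple covering $f:X\to Y$ with $g\ge g_0(q)$.
\begin{enumerate}[(a)]
\item If $e\ge2q+2$, the degrees of nontrivial morphisms are exactly the integers $d\ge(b+e)/2$.
\item For any $e$, there is a nontrivial morphism of each degree
\[
d\ge\max\left\{\frac{b+e}{2},\ \frac g2+2\right\}.
\]
\end{enumerate}
\end{maintheorem}

The first term in (b) is necessary by Shin's lower bound. A general cover of large genus has $e\le0$ and no nontrivial morphism of degree less than $g/2+1$; see Proposition~\ref{prop:sharp}. So the second term could be lowered by at most one. We do not decide whether the remaining degree $\lceil g/2\rceil+1$ always occurs when it is at least $(b+e)/2$; Remark~\ref{rem:last} gives a case in which it does. We do not compute $g_0(q)$.

Section~\ref{sec:explicit} contains the proof of Main Theorem~\ref{thm:A}. In Section~\ref{sec:criterion} we give a criterion for a degenerating family of pencils on a ruled surface to contain a member whose base points all lie on a given trisection. In Section~\ref{sec:large} we construct such families and prove Main Theorem~\ref{thm:B}.

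\subsubsection*{Ideas of proofs}
As in \cite{MartensSchreyer}, \cite{KeemOhbuchi} and \cite{Shin}, we cut out pencils on $X$ by pencils of sections of a ruled surface, and we use elementary transformations. A pencil of sections of $S$ with $n$ base points, all on $X$, gives a morphism of degree $(b+n)/2$. The difficulty is that linear conditions control only about $n-2q$ of the base points. We start instead from a degenerate pencil, made of a fixed section $\sigma$ and a pencil of fibers $\pi^*|M|$, and deform it.

For Main Theorem~\ref{thm:A}, the equations at the degenerate pencil reduce to linear algebra and the extraction of a square root in $\pic Y$. The square root has to be nonspecial and base-point-free, which is arranged in Lemma~\ref{lem:root}.

For Main Theorem~\ref{thm:B}, the limiting equations are not linear. We solve them when the base points tending to $\sigma$ tend to general points of $\sigma$. If $g$ is large, then either $X\cap\sigma$ has so many points that some of them are general enough, or $X$ is highly tangent to $\sigma$. The second case is handled by a toric degeneration.

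\subsection{Preliminaries}

\subsubsection*{Triple coverings}
We have $f_*\OO_X=\OO_Y\oplus\mathcal E^\vee$, and $X$ embeds over $Y$ in $S=\PP(\mathcal E)$; see \cite{Miranda}, \cite{CE}.

Let $\pi:W\to Y$ be any ruled surface, with fiber $F$. A \emph{trisection} is an integral curve $C\subset W$ with $C\cdot F=3$. Put $b(C)=p_a(C)-3q+2$. If $H\cdot F=1$, then $K_W\equiv-2H+(H^2+2q-2)F$, and adjunction gives
\begin{equation}\label{eq:HC}
H\cdot C=\tfrac12\bigl(b(C)+3H^2\bigr).
\end{equation}
We say that $d$ \emph{occurs on} $C$ if the normalization of $C$ has a nontrivial morphism of degree $d$. A \emph{unisecant pencil} is a pencil without fixed components in a system $|H|$ with $H\cdot F=1$. Its base scheme has length $H^2$.

\begin{lemma}\label{lem:degree}
Suppose that the base scheme of a unisecant pencil has length $n$, and consists of a subscheme of the smooth locus of $C$ and of $i$ reduced points outside $C$. Then $\frac12(b(C)+n)+i$ occurs on $C$.
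\end{lemma}

\begin{proof}
The moving part of the restricted pencil has degree $\frac12(b(C)+3n)-(n-i)$. The pencil maps a general fiber isomorphically onto $\PP^1$, so it separates the three points of $C$ in that fiber.
\end{proof}

\subsubsection*{Sections of ruled surfaces}
We identify a section $\sigma$ of $W$ with $Y$. We write $N$ for its normal bundle, and $\Gamma$ for the divisor on $Y$ cut out on $\sigma$ by $C$. A \emph{minimal section} of $S$ has the least self-intersection, which is $-e$. Nagata's theorem \cite{Nagata} says that $e\ge-q$. For $C=X$ and $\sigma$ minimal, \eqref{eq:HC} gives
\begin{equation}\label{eq:Gamma}
\deg\Gamma=\tfrac12(b-3e),\qquad\text{so}\qquad b\equiv e \pmod 2 .
\end{equation}
The space of minimal sections has dimension at most $1$. Otherwise a one-parameter family of them would pass through a fixed point, and bend-and-break would produce a section of smaller self-intersection.

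Suppose that $A=N^{-1}$ has degree $n\ge2q-1$. Then $H^1(A)=0$, so $W\setminus\sigma$ is the total space of $A$. If $r,s\in H^0(A)$ and $s$ has simple zeros, then the graphs of
\begin{equation}\label{eq:split}
r+\lambda s\qquad(\lambda\in\CC)
\end{equation}
span a unisecant pencil. Its base points are the $n$ points $r(y)$ with $s(y)=0$.

\subsubsection*{Elementary transformations}
The elementary transformation with center $P$ blows up $P$ and contracts the old fiber over $y=\pi(P)$. We keep the names $\sigma$ and $C$ for strict transforms. Computing $\sigma^2$ and $\sigma\cdot C$ and using \eqref{eq:HC}, one obtains the following rules. In them $P$ is not a singular point of $C$.
\begin{enumerate}
\item[(E1)] If $P\in\sigma\cap C$, then $(N,b(C),\Gamma)$ becomes $(N(-y),b(C)+1,\Gamma-y)$.
\item[(E2)] If $P\in\sigma\setminus C$, it becomes $(N(-y),b(C)+3,\Gamma)$.
\item[(E3)] If $P\in C\setminus\sigma$, it becomes $(N(y),b(C)+1,\Gamma+2y)$.
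\end{enumerate}
In (E1) and (E2) the old fiber is contracted to a point outside $\sigma$, so smoothness of $C$ along $\sigma$ is preserved. The transformation at a reduced base point of a unisecant pencil removes that base point, and its inverse restores it.

\subsubsection*{Notations and conventions}
We write $K=K_Y$, and $Y^{(n)}$ for the symmetric product. A line bundle on $Y$ is \emph{good} if it is nonspecial and base-point-free. A general line bundle of degree at least $q+1$ is good. For infinitesimal computations on $Y^{(n)}$ and $\pic Y$ we refer to \cite[Ch.~IV]{ACGH}.

\section{Base-point-free pencils on arbitrary triple covers}\label{sec:explicit}

\subsection{Square roots}

No translate of the theta divisor contains all the $2$-torsion points of the Jacobian; see \cite{MP}. It follows that
\begin{equation}\label{eq:theta}
\text{\emph{a line bundle of even degree $\ge2q-2$ has a nonspecial square root.}}
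\end{equation}
We need base-point-freeness as well.

\begin{lemma}\label{lem:root}
Let $\Lambda$ be a line bundle of degree $2m+n$ on $Y$, where $m\ge q+1$ and $n\ge0$. If $q\ge3$, assume that $n\ge2$. Then for general $G\in Y^{(n)}$ there is a good line bundle $M$ with $M^2(G)\cong\Lambda$.
\end{lemma}

\begin{proof}
If $q\le2$, every bundle of degree $m$ is good unless $(q,m)=(2,3)$. In that case the exceptions form the translate $K+Y$ of the theta divisor. So let $q\ge3$. By openness it suffices to find one pair $(G,M)$, and we may assume that $n=2$. Consider the smooth surface
\[
\mathcal M=\{(G,M)\in Y^{(2)}\times\pic^mY: M^2(G)\cong\Lambda\}.
\]
It is the pull-back of the squaring map by $G\mapsto\Lambda(-G)$, and the latter map is an isomorphism on fundamental groups. Hence $\mathcal M$ is connected and $\mathcal M\to\pic^mY$ is its Albanese map.

By \eqref{eq:theta}, the general $M$ is nonspecial. Suppose that it has a nonzero base divisor $B$. Then $B$ is a rational map from $\mathcal M$ to a symmetric product, defined outside a finite set. Wherever it is defined and $M$ is nonspecial, $B$ is contained in the base divisor of $M$. By the Albanese property, $\OO(B)=\psi(M)$ for a morphism $\psi$ between components of $\pic Y$.

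Choose a nonspecial $M_0$ with $M_0^2\cong\Lambda$. Then $h^0(M_0)\ge3$. We claim that $B$ is constant along the curve $y\mapsto(2y,M_0(-y))$ in $\mathcal M$. If not, then for general $y$ it contains a point $p$ which moves with $y$. The map defined by $|M_0|$ sends $p$ and $y$ to the same general point of its image. Thus $p\ne y$, and each section of $M_0$ has the same order at $p$ as at $y$. The orders $0,1,2$ all occur. In particular $p$ is a simple base point of $M=M_0(-y)$, and $L=M(-p)$ has a section $s$ with simple zeros at $y$ and at $p$. Let $\gamma$ generate $H^0(K\otimes L^{-1})$. As $L(y)=M_0(-p)$ is nonspecial, $\gamma(y)\neq0$.

Near our point of $\mathcal M$, the simple point $p$ of $B$ varies holomorphically, and $h^0(M(-p))$ is constant. Hence every tangent vector $\dot M-\dot p\in H^1(\OO_Y)$ to this family annihilates the differential $s\gamma$. So does $\dot p$, since $s(p)=0$. Therefore every $\dot M$ annihilates $s\gamma$. The vectors $\dot M$ fill the image of the tangent space of $Y^{(2)}$ at $2y$, so $s\gamma\in H^0(K(-2y))$. But $s\gamma$ has a simple zero at $y$. This proves the claim.

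Since $Y$ generates its Jacobian, $\psi$ is constant. A base divisor does not move in its linear system, so $B$ is constant on $\mathcal M$. Take $p\in B$. By \eqref{eq:theta} there is $(G,M)\in\mathcal M$ with $M(-p)$ nonspecial. Then $M$ is nonspecial and $p$ is not a base point of $M$, a contradiction.
\end{proof}

\subsection{Surfaces with a very negative section}

Put $\nu=2q+4$ if $q\ge3$, and $\nu=2q+2$ if $q\le2$.

\begin{proposition}\label{prop:negative}
Let $C\subset W$ be a trisection, and let $\sigma$ be a section with $n=-\sigma^2\ge\nu$. Then every integer $d\ge\frac12(b(C)+n)$ occurs on $C$.
\end{proposition}

\begin{proof}
A transformation (E2) raises $\frac12(b(C)+n)$ by $2$. So it suffices to treat $d=\frac12(b(C)+n)+i$ with $i\in\{0,1\}$.

Let $A=N^{-1}$ and $m=q+1$. By Lemma~\ref{lem:root}, $A\cong M^2(G)$ with $M$ good of degree $m$ and $G$ general of degree $n-2m$. Choose a general divisor $y_1^0+\dots+y_m^0\in|M|$. Then $G+\sum y^0_l$ is reduced, and over each of its points $C$ has three distinct points, none on $\sigma$. Near $y_l^0$ choose local sections $R_l,R_l'$ of $A$ whose graphs are two different branches of $C$. If $i=1$, replace $R_1'$ by a local section whose graph misses $C$.

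For $y=(y_1,\dots,y_m)$ near $y^0$, the bundle $A(-G-\sum y_l)$ is close to $M$, hence good. So there are $r_y,s_y\in H^0(A)$, holomorphic in $y$, with the following properties:
\begin{itemize}
\item $r_y(y_l)=R_l(y_l)$, and the values of $r_y$ on $G$ lie on $C$;
\item $s_y$ has a simple zero at each point of $G+\sum y_l$.
\end{itemize}
For small $\eps$, the equation
\[
s_y(y')=\eps\bigl(R_l'(y')-r_y(y')\bigr)
\]
has a unique solution $y'=y_l'(y,\eps)$ near $y_l^0$. It equals $y_l$ if and only if $\eps=0$. The map
\[
(y,\eps)\longmapsto\OO\Bigl(G+\sum_l(y_l+y_l')\Bigr)\in\pic^nY
\]
sends $(y^0,0)$ to $A$. Its restriction to $\eps=0$ is a submersion at $y^0$, because $M$ is nonspecial. Hence it takes the value $A$ at a nearby point with $\eps\ne0$.

At such a point, apply \eqref{eq:split} with $r=r_y+s_y/\eps$ and $\dv s=G+\sum(y_l+y_l')$. The base points are the $R_l(y_l)$, the $R_l'(y_l')$, and the values of $r_y$ on $G$. Lemma~\ref{lem:degree} completes the proof.
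\end{proof}

\begin{corollary}\label{cor:negative}
If $e\ge\nu$, every $d\ge\frac12(b+e)$ occurs on $X$. If $e<\nu$, every $d\ge\max\{\frac12(b-e)+\nu,\ 2\nu\}$ occurs on $X$.
\end{corollary}

\begin{proof}
Let $\sigma$ be minimal. In the second case, first make $\nu-e$ transformations with centers on $\sigma$, using (E1) as long as $\Gamma\neq0$ and (E2) afterwards. Then $\sigma^2=-\nu$, and by \eqref{eq:Gamma}
\[
\tfrac12(b(C)+\nu)=\tfrac12(b-e)+\nu+\max\{0,\nu-e-\tfrac12(b-3e)\}.
\]
This is the stated bound.
\end{proof}

\subsection{Pencils near a section}\label{subsec:near}

Let $\sigma\subset W$ be a section with normal bundle $A$. Let $M$ be good of degree $q+1$, and let $s_1,s_2$ be a basis of $H^0(M)$. The bundle $\mathcal F=\pi_*\OO_W(\sigma)\otimes M$ fits in a sequence
\[
0\to M\to\mathcal F\to M\otimes A\to0,
\]
which is exact on global sections. Take $\tilde t_1,\tilde t_2\in H^0(\mathcal F)$, with images $t_1,t_2$ in $H^0(M\otimes A)$. Put
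\begin{equation}\label{eq:pencil}
v_i=s_i+\eps\tilde t_i,\qquad
\Delta_\eps=s_1t_2-s_2t_1+\eps\,\tilde t_1\wedge\tilde t_2\in H^0(M^2\otimes A),
\end{equation}
so that $v_1\wedge v_2=\eps\Delta_\eps$. We regard the $v_i$ as sections of $\OO_W(\sigma)\otimes\pi^*M$.

If $\Delta_0\ne0$ and $\eps\neq0$ is small, they span a unisecant pencil. Near a fiber over which $s_i\ne0$, its base scheme $D_\eps$ is given by $v_i=\Delta_\eps=0$. So $D_\eps$ maps isomorphically onto $\dv\Delta_\eps$. The same equations extend this flat family to $\eps=0$, where $D_0$ is the divisor $\dv\Delta_0$ on $\sigma$.

\begin{proposition}\label{prop:near}
Assume that $e\le2$, and let $N$ be the normal bundle of a minimal section $\sigma$ of $S$. Let $j\ge\max\{2,h^1(N)\}$ and $k=2q+2+j-e$. Then $\frac12(b+j+k)+i$ occurs on $X$ whenever $\max\{0,k-\deg\Gamma\}\le i\le k$.
\end{proposition}

\begin{proof}
Let $D=D'+D''$, where $0\le D'\le\Gamma$ has degree $k-i$ and $D''$ consists of $i$ distinct points outside $\Gamma$. By Lemma~\ref{lem:root}, $\OO(D)\cong M^2\otimes N(G)$ with $M$ good of degree $q+1$ and $G$ general of degree $j$. Then $A=N(G)$ is nonspecial, and $G$ is disjoint from $D+\Gamma$. Apply (E3) over each point of $G$. We obtain a trisection $C$ with $b(C)=b+j$, and $\sigma$ now has normal bundle $A$.

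Let $(M,s_1,s_2,\tilde t_1,\tilde t_2)$ vary, subject to $\Delta_0\ne0$. These data form a manifold $\mathcal P$. The sequence
\[
0\to A\to(M\otimes A)^{\oplus2}\to M^2\otimes A\to0
\]
shows that $(t_1,t_2)\mapsto\Delta_0$ is onto $H^0(M^2\otimes A)$. Moreover $M\mapsto M^2\otimes A$ is \'etale, and $M^2\otimes A$ is nonspecial. Thus $\dv\Delta_0:\mathcal P\to Y^{(k)}$ is a submersion whose image contains $D$.

Work in $\mathcal P\times\CC$ near a point with $\dv\Delta_0=D$ and $\eps=0$. The part of $D_\eps$ near $D'$ is flat of length $k-i$. Its inclusion in $C$ is therefore expressed by $k-i$ holomorphic equations. For $\eps=0$, they say that the part of $\dv\Delta_0$ near $D'$ is contained in $\Gamma$, hence equals $D'$. This locus has codimension $k-i+1$ in $\mathcal P\times\CC$. So there are nearby solutions with $\eps\ne0$, and Lemma~\ref{lem:degree} applies.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{thm:A}]
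Part (a) follows from Corollary~\ref{cor:negative} and Shin's lower bound.

For (b), note that $\frac12(g+q)+3=\frac b2+2q+2$ and that $2\nu\le5q+5$. By Corollary~\ref{cor:negative} we may assume that
\[
\tfrac b2+2q+2\le d\le\tfrac12(b-e)+2q+3 .
\]
Then $e\le2$. We have $h^1(N)\le q+\lfloor e/2\rfloor$, by Riemann-Roch if $e>0$ and by Clifford's theorem if $e\le0$. Take $j=\max\{2,q+\lfloor e/2\rfloor\}$, so that $j\le q+1$. By Proposition~\ref{prop:near} and \eqref{eq:Gamma}, the degree $d$ occurs provided that
\[
\max\bigl\{\tfrac12(b-e)+q+1+j,\ 3q+3+2j\bigr\}\le d\le\tfrac12(b-e)+q+1+j+k .
\]
The upper bound holds because $k\ge2q+2$. Next, $3q+3+2j\le5q+5\le d$. Finally, using $e\ge-q$ when $j=2$, we see that the integer $\frac12(b-e)+q+1+j$ is at most $\frac b2+2q+\frac52\le d+\frac12$. So it is at most $d$.
\end{proof}

\section{Degenerations of unisecant pencils}\label{sec:criterion}

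We first explain how uniform constants are obtained. A finite collection of quasi-projective varieties and morphisms has \emph{complexity} at most $c$ if the varieties and the graphs are defined, in projective spaces of dimension at most $c$, by at most $c$ equations and inequations of degree at most $c$.

If a scheme of finite type over $\CC$ is covered by an increasing sequence of constructible sets, it equals one of them, since $\CC$ is uncountable. This gives the following \emph{uniformity principle}. Suppose that each member of a family of finite type admits auxiliary data satisfying constructible conditions. Then these data can be chosen of uniformly bounded complexity.

Below, ``bounded'' and $O(1)$ refer to bounds depending only on $q$ and on the complexity of the given data, \emph{the trisection $C$ excluded}. ``Large'' means larger than a suitable bounded number. Open subsets, slices, generators and vector fields are chosen to be bounded by the uniformity principle.

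\subsection{Equations on subvarieties of a torus}

The two lemmas of this subsection are analogues, for large powers, of the solvability of exponential equations with dominant projection \cite{BM}. Tropical methods are applied to related existence problems in \cite{Gallinaro} and \cite{DG}. Let $\alpha_1,\dots,\alpha_k,\beta_1,\dots,\beta_k$ be the first $2k$ coordinates of $\Gm^r$.

\begin{lemma}\label{lem:power}
Let $Z\subset\Gm^r$ be irreducible, locally closed and of dimension $k$, with $\alpha:Z\to\Gm^k$ dominant. For large $n$, the system $\alpha_i^n=\beta_i$ $(1\le i\le k)$ has an isolated solution on $Z$.
\end{lemma}

\begin{proof}
Shrink $Z$ so that it is finite and \'etale over a principal open subset of $\Gm^k$. For a curve $B\subset Z$, put $h(B)=\sum\deg(\alpha_i|_B)>0$. A bounded regular function on $Z$ has degree $O(h(B))$ on $B$, as one sees from its characteristic polynomial. Hence the functions $\Psi_i=\alpha_i^n/\beta_i$ satisfy
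\begin{equation}\label{eq:height}
\sum_i\deg(\Psi_i|_B)\ge(n-O(1))\,h(B).
\end{equation}
So $\Psi:Z\to\Gm^k$ contracts no curve. It remains to show that it takes the value $\mathbf 1=(1,\dots,1)$.

Write $d\log\Psi=(nI-J)\,d\log\alpha$, where $J$ is a matrix of regular functions independent of $n$. The function $\det(nI-J)$ is not identically zero, and its complexity is bounded independently of $n$. Let $Z'$ be the open set where it does not vanish. Embed $Z'$ as a closed subvariety of an affine space by coordinates $\psi_l$, namely bounded generators of $\OO(Z)$ and $1/\det(nI-J)$. Then
\begin{equation}\label{eq:dpsi}
d\psi_l=\sum_ic_{li}\,d\log\Psi_i,
\end{equation}
where the $c_{li}$ are polynomials of bounded degree in these coordinates.

Take a line $\Psi_i=1+c_i\tau$ meeting the open set $\Psi(Z')$, and let the curve $B\subset Z'$ be a component of its preimage. Suppose that $\tau$ has no zero on $B$. Let $P$ be a zero of $\tau$ on the smooth completion of $B$. Let $m_P>0$ be the largest pole order of a coordinate at $P$, attained by $\psi_l$. Then $d\psi_l/d\tau$ has a pole of order $m_P+\ord_P\tau$. By \eqref{eq:dpsi} this order is $O(m_P)$. Summing over $P$ gives $\deg\tau=O(h(B))$, which contradicts \eqref{eq:height}.
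\end{proof}

For $\omega\in\mathbf Q^r$ and a closed subvariety $Z\subset\Gm^r$, let $\ini_\omega Z=\lim_{t\to0}t^{-\omega}Z$ be the initial degeneration. We write $\omega(\alpha_i)$ and $\omega(\beta_i)$ for the corresponding entries of $\omega$.

\begin{lemma}\label{lem:tropical}
Let $Z$ be as in Lemma~\ref{lem:power}, and assume that it is closed. For large $n$ there is $\omega\in\mathbf Q^r$ with
\[
|\omega|=O(1),\qquad\omega(\alpha_i)-\omega(\beta_i)/n=1\quad(1\le i\le k),
\]
such that the system $\alpha_i^n=\beta_i$ has an isolated solution on $\ini_\omega Z$.
\end{lemma}

\begin{proof}
We use the following facts from \cite[Ch.~3]{MS}. The tropicalization of $Z$ is the support of a balanced weighted rational fan $\Sigma$ of pure dimension $k$. Tropicalization commutes with monomial maps. The tropicalization of $\ini_\omega Z$ is the star of $\Sigma$ at $\omega$. Finally, the push-forward of a balanced fan is balanced. Thus, for a rational linear map $L:\mathbf R^r\to\mathbf R^k$, the sum
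\begin{equation}\label{eq:balance}
\sum_{\tau\,:\,v\in L(\tau)}m_\tau\,\bigl|\det(L|_\tau)\bigr|
\end{equation}
over the maximal cones $\tau$, with weights $m_\tau$, does not depend on the general point $v\in\mathbf R^k$. Here determinants are taken in lattice bases.

The degrees in the reduced Gr\"obner bases of the homogeneous ideal of $Z$ are bounded, and so are the weights. Hence $\Sigma$ may be taken from a finite list depending only on the complexity of $Z$.

Put $L_n(\omega)=(\omega(\alpha_i)-\omega(\beta_i)/n)_i$ and $L_\infty(\omega)=(\omega(\alpha_i))_i$. Call a maximal cone \emph{nondegenerate} if $L_\infty$ is injective on it. Such cones exist because $\alpha$ is dominant. For $L=L_n$ with $n$ large, a nondegenerate cone contributes at least $1/2$ to \eqref{eq:balance}, while the other cones together contribute $O(1/n)$. Taking $v$ in the image of a nondegenerate cone, we see that the sum is at least $1/2$. So the images of the closed nondegenerate cones contain every general point, and therefore cover $\mathbf R^k$.

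Choose $\omega$ in such a cone with $L_n(\omega)=\mathbf 1$. It is rational, and $|\omega|=O(1)$. The star at $\omega$ has $k$-dimensional image under $L_\infty$, so $\alpha$ is dominant on some component of $\ini_\omega Z$. As $\ini_\omega Z$ has pure dimension $k$ and bounded degree, Lemma~\ref{lem:power} applies to this component with the other components removed.
\end{proof}

\subsection{An existence criterion}

Let $\sigma$ be a section of $W$. Over an affine open set $U\subset Y$, choose a trivialization of $W$ with fiber coordinate $z$ such that $\sigma=\{z=0\}$. Put $w=1/z$.

\begin{definition}\label{def:degeneration}
A \emph{degeneration of type $(k,j)$} for $(W,\sigma)$ consists of such a trivialization and the following data:
\begin{itemize}
\item a smooth quasi-projective variety $V$, a smooth morphism $\eps:V\to\Aff^1$, and an integer $a\ge1$;
\item morphisms $x_i,y_l:V\to U$ and regular functions $\phi_i,w_l$ on $V$, for $1\le i\le k$ and $1\le l\le j$;
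\item an irreducible variety $Z$ and a morphism $\iota:Z\times\Aff^j\to\eps^{-1}(0)$.
\end{itemize}
They are required to satisfy three conditions.
\begin{enumerate}
\item[(D1)] Where $\eps\neq0$, the points $P_i=(x_i,\,z=\eps^a\phi_i)$ and $Q_l=(y_l,\,w=w_l)$ lie in distinct fibers and form the base scheme of a unisecant pencil.
\item[(D2)] The $w_l\circ\iota$ are the coordinates of $\Aff^j$, while $x_i\circ\iota$, $y_l\circ\iota$ and $\phi_i\circ\iota$ factor through $Z$.
\item[(D3)] On $Z$, no $\phi_i$ vanishes identically, no $y_l$ is constant, and $x:Z\to Y^k$ is dominant.
\end{enumerate}
The degeneration is \emph{strong} if $(x,y_l):Z\to Y^{k+1}$ is dominant for each $l$.
\end{definition}

We include $a$, $k$, $j$, $W$ and $\sigma$ in the complexity of a degeneration. For fixed complexity, all the conditions above are constructible.

\begin{proposition}\label{prop:criterion}
Suppose that $(W,\sigma)$ has a degeneration of type $(k,j)$. Let $C$ be a trisection which is smooth along $\sigma$ and has a bounded number of singular points. Let $\Gamma_0$ be the set of points of $Y$ whose fiber meets $C$ only on $\sigma$. Assume that the degeneration is strong or that $|\Gamma_0|\le q$. If $C\cdot\sigma$ is large, then $\frac12(b(C)+k+j)$ occurs on $C$.
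\end{proposition}

\begin{proof}
By (D3) we may remove boundedly many points from $U$, shrinking $V$ and $Z$ accordingly. So assume that $C$ is smooth over $U$. By Lemma~\ref{lem:degree}, we must find a point of $V$ with $\eps\neq0$ at which all $P_i$ and $Q_l$ lie on $C$.

\step{Step 1. Formal reduction.}
It suffices to construct a complete Noetherian local $\CC$-algebra $\OO$ of dimension $k+j+1$, an element $t$ of its maximal ideal, and a morphism $\operatorname{Spec}\OO[1/t]\to V$, with two properties.
\begin{enumerate}[(i)]
\item The function $\eps$ pulls back to a power of $t$.
\item There are $k+j$ elements of $\OO$ whose vanishing implies $P_i,Q_l\in C$ and which, together with $t$, cut out exactly the closed point.
\end{enumerate}
Indeed, by Krull's theorem these $k+j$ elements then vanish at a prime not containing $t$.

Once $U$ and an affine $Z$ have been fixed, we may assume that $V$ is affine. For $V$ carries a torsor under a vector bundle whose total space is affine \cite{Jouanolou}, and $\iota$ lifts to it. Choose a vector field $\partial$ on $V$ with $\partial\eps=1$. Then
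\begin{equation}\label{eq:taylor}
\psi\longmapsto\sum_{m\ge0}\frac{\eps^m}{m!}\,\iota^*(\partial^m\psi)
\end{equation}
is a ring homomorphism $\OO(V)\to\OO(Z)[w_1,\dots,w_j][[\eps]]$ sending $\eps$ to $\eps$. The derivation $\partial$ raises degrees by $O(1)$. So for bounded $\psi$, the $m$-th coefficient has degree $O(m+1)$ in the $w_l$ and the generators of $\OO(Z)$.

\step{Step 2. The case in which $\supp\Gamma$ is large.}
Shrink $Z$ so that $x$ is smooth. If the degeneration is strong, arrange also that each $(x,y_l)$ is smooth. Otherwise remove $\Gamma_0$ from $U$. The complement of $x(Z)$ is a bounded proper closed subset of $Y^k$. It cannot contain $(\supp\Gamma)^k$ when $|\supp\Gamma|$ is large. Choose $\zeta\in Z$ with all $x_i(\zeta)\in\supp\Gamma$. We may assume that no $y_l(\zeta)$ lies in $\Gamma_0$; in the strong case this is achieved by moving $\zeta$ in its fiber. Choose $w^0\in\Aff^j$ with $(y_l(\zeta),w^0_l)\in C$ for all $l$.

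Replace $Z$ by a $k$-dimensional slice which is \'etale over $Y^k$ at $\zeta$. Let $\OO$ be the completed local ring of $Z\times\Aff^j\times\Aff^1$ at $(\zeta,w^0,0)$, and use \eqref{eq:taylor} with $t=\eps$. Modulo $t$, the equations $P_i\in C$ say that $x_i\in\Gamma$, and this isolates $\zeta$. The equations $Q_l\in C$ then isolate $w^0$. So (i) and (ii) hold.

\step{Step 3. The ring $\OO$ when $|\supp\Gamma|$ is bounded.}
Now some point $p$ has large multiplicity in $\Gamma$. Choose rational functions $u,u_1$ on $Y$ whose divisors of zeros are $2qp$ and $(2q+1)p$. Remove their poles and $\supp\Gamma$ from $U$. Shrink $U$ further so that $\OO(U)$ is generated by a bounded list of units, including $u$, and their inverses.

At $\sigma(p)$ the curve $C$ is smooth and tangent to $\sigma$, hence \'etale over $Y$. So it is formally a graph $z=R$, where $R$ is a Laurent series at $p$. The divisor of $z$ on $W$ is $\sigma$ plus a bounded divisor not containing $\sigma$, so $\ord_pR$ is large. Write
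\[
R=u^nu'\rho,\qquad u'=c\,(u_1/u)^h,
\]
where $c\in\CC^*$, $0\le h<2q$, and $\rho\in\widehat\OO_{Y,p}$ has $\rho(p)=1$. Then $n$ is large and $u'$ is bounded.

Replace $Z$ by a $k$-dimensional locally closed subvariety on which $x$ is dominant and the $\phi_i$ are invertible. After shrinking it, embed it as a closed subvariety of a torus $\Gm^r$. We take the first coordinates to be
\[
\alpha_i=u(x_i),\qquad\beta_i=\phi_i/u'(x_i),
\]
and we include among the coordinates the pull-backs of the listed units by all $x_i$ and $y_l$. Lemma~\ref{lem:tropical} gives a weight $\omega$ and an isolated solution $\bar\zeta\in\ini_\omega Z$ of $\alpha_i^n=\beta_i$. Note that $\omega(\alpha_i)>0$.

Let $\mu$ be a sufficiently divisible positive integer, not necessarily bounded. Let $\mathcal Z$ be the normalization of the closure of
\[
\{(t^{-\mu\omega}\zeta,t):\zeta\in Z,\ t\ne0\}\subset\Gm^r\times\Aff^1 .
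\]
Let $\OO$ be the completed local ring of $\mathcal Z\times\Aff^j$ at a point over $(\bar\zeta,0,0)$. It is a normal domain of dimension $k+j+1$. We mark the coordinates of this torus and of this $\Aff^j$ with bars. In \eqref{eq:taylor} substitute
\[
\alpha_i=t^{\mu\omega(\alpha_i)}\bar\alpha_i,\qquad
w_l=t^{-\mu\lambda}\bar w_l,\qquad\eps=t^{\mu n/a},
\]
and treat the other torus coordinates like $\alpha_i$. Here $\lambda$ is a bounded positive integer, chosen in Step 4 independently of $n$.

The $m$-th term of \eqref{eq:taylor} lies in $t^{\mu(mn/a-O(m+1))}\OO$. So for large $n$ the series converge and define a morphism $\operatorname{Spec}\OO[1/t]\to V$ satisfying (i). For bounded $\psi$, the terms with $m\ge1$ lie in $t^{\mu(n/a-O(1))}\OO$. In particular, $u(x_i)$ pulls back to $t^{\mu\omega(\alpha_i)}$ times a unit congruent to $\bar\alpha_i$ modulo $t$. The corresponding statement holds for $\phi_i/u'(x_i)$, and for the listed units evaluated at $x_i$ or $y_l$.

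Each of the morphisms $x_i,y_l:\operatorname{Spec}\OO[1/t]\to U$ extends to $\operatorname{Spec}\OO\to Y$. If all listed units have weight zero, it extends with values in $U$. Otherwise one of them, or its inverse, has positive weight. That function is a finite map $Y\to\PP^1$, so the extension exists by normality, and the closed point goes to a zero $y_0$ of the function. Again by normality, a local parameter at $y_0$ pulls back to
\begin{equation}\label{eq:parameter}
t^{\mu\eta}\cdot(\text{unit}),\qquad 0<\eta=O(1).
\end{equation}
For $x_i$ we are in the second case, with $y_0=p$.

\step{Step 4. The equations in $\OO$.}
We have $P_i\in C$ if $R(x_i)=\eps^a\phi_i$, that is, if
\[
u(x_i)^n\rho(x_i)=t^{\mu n}\phi_i/u'(x_i).
\]
Recall that $n\,\omega(\alpha_i)=n+\omega(\beta_i)$. After division by $t^{\mu n\omega(\alpha_i)}$, this equation therefore lies in $\OO$ and reduces modulo $t$ to $\bar\alpha_i^n=\bar\beta_i$.

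Over $U$ the curve $C$ misses $\sigma$. So it has an equation $\sum_{m=0}^3F_mw^m=0$, with $F_3=1$ and $F_m\in\OO(U)$. If $y_l$ extends with values in $U$, then $t^{3\mu\lambda}$ times the equation $Q_l\in C$ reduces to $\bar w_l^3=0$.

Otherwise we are in the situation \eqref{eq:parameter}. Some branch of $C$ over $y_0$ meets $\sigma$ with multiplicity at most $1$. Indeed, either $C$ has a point outside $\sigma$ in that fiber, or it is smooth and tangent to the fiber, hence transverse to $\sigma$. The polar divisor of $w$ is $\sigma$ plus a bounded sum of fibers, so the pole of $w$ on this branch has bounded order. It follows that
\[
\ord_{y_0}F_0\ge\min_{m\ge1}\ord_{y_0}F_m-O(1).
\]
Each nonzero term $F_m(y_l)w_l^m$ is a unit times $t^{\mu(\eta\ord_{y_0}F_m-m\lambda)}\bar w_l^m$, where we now write $\bar w_l$ for the pull-back of $t^{\mu\lambda}w_l$; this does not change $\bar w_l$ modulo $t$. For a suitable bounded $\lambda$, the least exponent of $t$ is not attained at $m=0$. Dividing by this least power gives an equation in $\OO$ which reduces to a unit times a positive power of $\bar w_l$.

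Modulo $t$, our $k+j$ equations thus say that $\bar\alpha_i^n=\bar\beta_i$ and $\bar w_l=0$. As $\bar\zeta$ is an isolated solution, (ii) holds.
\end{proof}

\section{Pencils on triple covers of large genus}\label{sec:large}

\subsection{Construction of degenerations}

\begin{lemma}\label{lem:splitdegeneration}
If $n=-\sigma^2\ge2q+1$, then $(W,\sigma)$ has a degeneration of type $(q+1,n-q-1)$. It is strong if $n\ge2q+2$.
\end{lemma}

\begin{proof}
Put $j=n-q-1$. Trivialize $A=N^{-1}$ over $U$, and let $w$ be the resulting coordinate on $W\setminus\sigma$. For general $x\in Y^{q+1}$, the bundle $M=\OO(\sum x_i)$ is good, and $A\otimes M^{-1}$ is general of degree $j\ge q$. Let $Z$ be a component of the variety of tuples $(x,y)$ of distinct points of $U$, with $x$ general and $\sum y_l$ general in $|A\otimes M^{-1}|$. No $y_l$ is constant. If $j\ge q+1$, the system $|A\otimes M^{-1}|$ has no base points, so each $(x,y_l)$ is dominant.

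Since $A(-\sum y_l)\cong M$ is good, there is $s'\in H^0(A)$ vanishing at every $y_l$ and at no $x_i$. For the same reason there are $r_l\in H^0(A)$ with $r_l(y_m)=\delta_{lm}$. After shrinking $Z$, these sections depend regularly on $(x,y)$. Apply \eqref{eq:split} with
\[
r=s'/\eps+\sum w_lr_l,\qquad\dv s=\sum x_i+\sum y_l .
\]
The base points have the form required in (D1), with
\[
a=1,\qquad\phi_i=\Bigl(s'(x_i)+\eps\sum w_lr_l(x_i)\Bigr)^{-1}.
\]
Take for $V$ the open subset of $Z\times\Aff^j\times\Aff^1$ on which the $\phi_i$ are regular.
\end{proof}

In the next proposition $\sigma$ may have obstructed first-order deformations. The obstructions serve as additional parameters. This is why the hypothesis involves the actual dimension of the space of sections rather than $h^0(N)$.

\begin{proposition}\label{prop:degeneration}
Let $\sigma\subset W$ be a section with $\sigma^2=-e$, and let $c$ be the dimension at $\sigma$ of the space of sections of $W$. Suppose that
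\begin{equation}\label{eq:j}
\max\{0,e\}\le j\le q,\qquad 2j\ge q-1+e+c .
\end{equation}
Then $(W,\sigma)$ has a degeneration of type $(k,j)$, where $k=2q+2+j-e$. It can be chosen strong if the last inequality in \eqref{eq:j} is strict.
\end{proposition}

\begin{proof}
Put $h=h^1(N)$ and $r=h^0(N)-c\ge0$. By Riemann-Roch, the last inequality in \eqref{eq:j} says that $2j\ge h-r$.

\step{Step 1. Approximate sections.}
Let $B$ consist of $h$ general points of $Y$. Then
\[
H^1(N(B))=0,\qquad H^0(N(B))=H^0(N),\qquad H^0(N(B)|_B)\cong H^1(N).
\]
Let $W'$ be obtained by elementary transformations at points outside $\sigma$, one over each point of $B$. On $W'$ the section $\sigma$ has normal bundle $N(B)$. We recover $W$ by transforming $W'$ at the points $O_p=\sigma(p)$, $p\in B$. Choose a fiber coordinate $z$ on $W'$, with $\sigma=\{z=0\}$, over an affine neighborhood $U'$ of $B$. Put $U=U'\setminus B$.

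The sections of $W'$ near $\sigma$ form a smooth variety $H$, with tangent space $H^0(N)$ at $\sigma$. Evaluating $z$ over $B$ defines a map
\[
\kappa:H\to\CC^h=H^0(N(B)|_B).
\]
Its differential vanishes at $\sigma$. Its zero locus consists of the sections of $W$ near $\sigma$, and so has dimension $c$. Cut $H$ by $c$ general hyperplanes through $\sigma$ and shrink it. Then $H$ is smooth of dimension $r$, and $\kappa^{-1}(0)=\{\sigma\}$.

Suppose that $r>0$. Take the normalized blow-up of the ideal generated by the components of $\kappa$. An exceptional component has dimension $r-1$ and maps finitely to $\PP^{h-1}$. Let $\eps'$ be its equation on a small smooth neighborhood of a general point. Let $\Theta$ be the product of that neighborhood with $\Gm$, and put $\eps=\eps'/\lambda$, where $\lambda$ is the coordinate on $\Gm$. We obtain sections $\sigma_\theta$ of $W'$, for $\theta\in\Theta$, such that
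\begin{equation}\label{eq:approx}
\kappa(\sigma_\theta)=\eps^m\xi(\theta),\qquad z\circ\sigma_\theta=\eps^a\bigl(\chi(\theta)+O(\eps)\bigr).
\end{equation}
Here $a$ is the order along $\Theta_0=\{\eps=0\}$ of the maximal ideal of $\sigma\in H$. For general $\theta\in\Theta_0$, the section $\chi(\theta)\in H^0(N)$ is nonzero and $\xi|_{\Theta_0}$ has rank $r$ at $\theta$. We have $m\ge2a$, because $d\kappa$ vanishes at $\sigma$.

If $r=0$, take $\Theta=\Aff^1$ with coordinate $\eps$, and put $\sigma_\theta=\sigma$, $\xi=0$, $a=m=1$.

\step{Step 2. The limit pencils.}
Let $\widetilde Z$ be the variety of tuples $(y,M,s_1,s_2,\xi,t_1,t_2)$ of the following kind:
\begin{itemize}
\item $G=y_1+\dots+y_j$ is a reduced divisor on $U$;
\item $M\in\pic^{q+1}Y$ and $M'=M\otimes N(G)$ are good, and $s_1,s_2$ is a basis of $H^0(M)$;
\item $\xi\in H^0(N(B)|_B)$, and $t_i\in H^0(M'(B))$ satisfy $t_i|_B=\xi s_i$.
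\end{itemize}
Note that $\deg M'\ge q+1$. Since $H^1(M')=0$, the variety $\widetilde Z$ is an affine bundle over the space of $(y,M,s,\xi)$. So it is smooth and irreducible. The section $\Delta=s_1t_2-s_2t_1$ vanishes on $B$. We regard it as a section of $M\otimes M'$, and put $x=\dv\Delta\in Y^{(k)}$.

Let $T\subset H^0(N(B)|_B)$ be a subspace of dimension $r$. Let $G'=G$; if $2j>h-r$, we also allow $G'=G-y_l$. We claim the following.

\smallskip
\emph{At some point of $\widetilde Z$ with $\xi=0$, the differential $dx$ is surjective on the space of tangent vectors which have $\dot\xi\in T$ and leave $G-G'$ fixed.}
\smallskip

Let $\Omega\subset H^0(K\otimes N^{-1})$ be the annihilator of $T$. It has dimension $h-r\le\deg(G+G')$. In characteristic zero, general points with assigned multiplicities impose the maximal number of conditions on a linear series on a curve. So for general $y$, no nonzero element of $\Omega$ vanishes on $G+G'$.

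Let $D_1$ be the sum of $G$ and $q+1-j$ general points. Then $M=\OO(D_1)$ and $M'=N(D_1+G)$ are each general of their degree, hence good. Take $\dv s_1=D_1$, $\xi=0$ and $t_1=0$. Let $t_2\in H^0(M')$ be general, with divisor $D_2$. Then $x=D_1+D_2$ is reduced. Consider a cotangent vector of $Y^{(k)}$ at $x$ which annihilates the image in question.

First use the deformations which keep $t_1=0$ and $\xi=0$. They realize all deformations of $(G',D_1,D_2)$ preserving $\OO(D_2-D_1-G)\cong N$. Hence our cotangent vector has the form $(-\beta|_{D_1},\beta|_{D_2})$, with $\beta\in H^0(K(-G'))$.

Next vary only $\xi,t_1,t_2$, so that $\dot\Delta=s_1\dot t_2-s_2\dot t_1$. By the residue theorem,
\[
0=\Bigl(\sum_{D_2}-\sum_{D_1}\Bigr)\res\frac{\beta\dot\Delta}{\Delta}
=-2\sum_{D_1}\res\frac{\beta\dot\Delta}{\Delta}
=2\sum_{D_1}\res\Bigl(\frac{\beta s_2}{t_2}\cdot\frac{\dot t_1}{s_1}\Bigr).
\]
Here $\dot t_1/s_1$ is an arbitrary section of $N(G+D_1+B)$ whose principal part along $B$ lies in $T$. The principal parts of these sections form the kernel of
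\[
H^0\bigl(N(G+D_1)|_{G+D_1}\bigr)\oplus T\to H^1(N).
\]
By Serre duality there is therefore $\gamma\in\Omega$ which agrees with $\beta s_2/t_2$ on the divisor $G+D_1$. In this statement $\beta s_2/t_2$, which is a section of $K\otimes N^{-1}(-G)$ near $D_1$, is viewed as a section of $K\otimes N^{-1}$. As such it vanishes on $G+G'$. Since $G'\le D_1$, the section $\gamma$ vanishes on $G+G'$ too, and so $\gamma=0$. Then $\beta$ vanishes on the nonspecial divisor $D_1$, whence $\beta=0$. This proves the claim.

Now let $\theta_0\in\Theta_0$ be general, and let $T$ be the image of $d(\xi|_{\Theta_0})$ at $\theta_0$. The surjectivity in the claim is an open condition on $\widetilde Z$. So it holds at some point with $\xi=\lambda\,\xi(\theta_0)$ and $\lambda\ne0$. It is unaffected by multiplying $(\xi,t_1,t_2)$ by $\lambda^{-1}$. It follows that $x$ is dominant on the irreducible variety
\[
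Z_1=\{(\zeta,\theta)\in\widetilde Z\times\Theta_0:\xi(\zeta)=\xi(\theta)\}.
\]
If $2j>h-r$, then each $(x,y_l)$ is dominant as well.

We may add arbitrary sections of the base-point-free bundle $M'$ to $t_1$ and $t_2$. Hence, at a general point of $Z_1$, the reduced divisor $x$ lies in $U$ and avoids $G$ and the zeros of $s_1$. If $r>0$, it also avoids the zeros of $\chi(\theta)$. If $r=0$, the sections $t_1,t_2\in H^0(M')$ have no common zero. Moreover $s_1$ has no zero on $B$. Take an affine open subset of $Z_1$ on which all this holds, and let $Z$ be a component of the \'etale cover which orders the points of $x$.

\step{Step 3. The family $V$.}
Given $\theta\in\Theta$, data $(y,M,s_1,s_2)$ as above, and $(w_l)\in\Aff^j$, put $Q_l=(y_l,\,w=w_l)$. We work on a Zariski neighborhood of $\eps=0$, on which $Q_l\notin\sigma_\theta$. Let $W''$ be the transform of $W'$ at the points $Q_l$. For $\eps=0$, the normal bundle of $\sigma_\theta$ in $W''$ is $N(B+G)$.

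Apply \eqref{eq:pencil} to $(W'',\sigma_\theta)$ with $\eps^m$ in place of $\eps$, so that $v_i=s_i+\eps^m\tilde t_i$. Near $O_p$, use $z-z\circ\sigma_\theta$ as the equation of $\sigma_\theta$. By \eqref{eq:approx},
\[
v_i(O_p)=\eps^m\bigl(\tilde t_i(O_p)-\xi_p(\theta)s_i(p)\bigr).
\]
Impose on the $\tilde t_i$ the affine linear equations $\tilde t_i(O_p)=\xi_p(\theta)s_i(p)$, for $p\in B$. For $\eps=0$ they read $t_i|_B=\xi s_i$, and they are independent because $M$ and $M'$ are nonspecial. So near $\eps=0$ the solutions form an affine bundle $V_1$ over the space of the other parameters, and $\eps$ is smooth on $V_1$. The locus $\eps=0$ is an affine bundle over $Z_1\times\Aff^j$, whose fibers are the choices of the lifts $\tilde t_i$.

Pass to the open subset of $V_1$ on which the following hold. The divisor of $\Delta_{\eps^m}$ is reduced, of the form $B+\sum x_i$ with $x_i\in U\setminus G$. Over each point of this divisor, $v_1$ has a single zero, with finite coordinate $z$. Let $V$ be the \'etale cover which orders the $x_i$. As $Z\times\Aff^j$ is affine, the lifts $\tilde t_i$ can be chosen regularly on it. This defines $\iota$.

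For $\eps\ne0$, the base points of the pencil on $W''$ are the $O_p$ and one point $P_i$ over each $x_i$. Returning to $W$ removes the $O_p$ and adds the $Q_l$. Finally,
\[
z(P_i)=z(\sigma_\theta(x_i))-\eps^m(t_1/s_1)(x_i)+O(\eps^{m+1}).
\]
Thus $z(P_i)=\eps^a\phi_i$ with $\phi_i$ regular. At $\eps=0$ we have $\phi_i=\chi(\theta)(x_i)$ if $r>0$, and $\phi_i=-(t_1/s_1)(x_i)$ if $r=0$. These are functions on $Z$. They are nonzero by the choice of $Z$; in the second case, $t_1(x_i)=0$ would force $t_2(x_i)=0$. So (D1), (D2) and (D3) hold.
\end{proof}

\subsection{Existence of nontrivial morphisms}

\begin{proof}[Proof of Main Theorem~\ref{thm:B}]
Let $d\ge\frac12(b+e)$, and put
\[
n=d-\tfrac12(b-e)\ge e .
\]
We show that $d$ occurs if $n\ge2q+2$ or $d\ge g/2+2$. Together with Shin's lower bound, this proves both (a) and (b).

If $n\ge2q+4$ and $g$ is large, Corollary~\ref{cor:negative} applies. So assume that $n\le2q+3$. Then $-q\le e\le2q+3$, and by \eqref{eq:Gamma} the degree of $\Gamma$ is large for every minimal section $\sigma$. The triples $(Y,W,\sigma)$ with $|\sigma^2|\le2q+3$ come from extensions of line bundles of bounded degree, so they are parametrized by a scheme of finite type. By the uniformity principle, the degenerations used below can be chosen with complexity bounded in terms of $q$ alone.

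Suppose that $n\in\{2q+2,2q+3\}$. Apply $n-e$ transformations (E1). The resulting trisection $C$ is smooth along $\sigma$ and has at most $n-e$ singular points. Also $b(C)=b+n-e$ and $\sigma^2=-n$. By Lemma~\ref{lem:splitdegeneration} and Proposition~\ref{prop:criterion}, the degree $\frac12(b(C)+n)=d$ occurs.

Suppose that $n\le2q+1$ and $d\ge g/2+2$. Put $j=n-q-1$. Then $j\le q$, and
\[
2j=2d-g+q+e-4\ge q+e\ge0 .
\]
These inequalities give $e\le q$, and hence $j\ge e$. The space of minimal sections has dimension at most $1$, so \eqref{eq:j} holds. We obtain a degeneration of type $(k,j)$ with $\frac12(b+k+j)=d$.

If some minimal section is isolated, take it for $\sigma$. The degeneration is then strong. Otherwise take $\sigma$ general in a one-dimensional family of minimal sections. Two members of this family have intersection number $-e\le q$, so $\sigma$ contains at most $q$ of the finitely many ramification points of $f$. Thus $|\Gamma_0|\le q$. In either case, $d$ occurs by Proposition~\ref{prop:criterion}.
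\end{proof}

\begin{remark}\label{rem:last}
Suppose that $g$ is odd and large, that $f$ has no point of total ramification, and that $S$ has an isolated minimal section. The last condition is automatic if $e>0$. Then $g/2+2$ can be replaced by $(g+3)/2$ in Main Theorem~\ref{thm:B}(b). Indeed, $\Gamma_0$ is now empty, and remains so after transformations (E1), so strong degenerations are not needed. For $d=(g+3)/2$ we have $2n=3q+1+e$. If $n=2q+1$, use Lemma~\ref{lem:splitdegeneration}. If $n\le2q$, then $j=(q-1+e)/2$ satisfies \eqref{eq:j} with $c=0$.
\end{remark}

\subsection{Sharpness}

We end with the standard parameter count which limits any further improvement.

\begin{proposition}\label{prop:sharp}
Let $g\ge6q$. A general simply branched triple cover of $Y$ of genus $g$ has $e\le0$, and has no nontrivial morphism of degree less than $g/2+1$.
\end{proposition}

\begin{proof}
The Tschirnhausen module of a general primitive cover of an irrational curve is semistable \cite{CLV}, so $e\le0$.

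The covers depend on $2b$ branch points. Suppose that a general one has a nontrivial morphism $h$ of degree $d$. Taking $\operatorname{Aut}\PP^1$ into account, the images of the maps $(f,h)$ form a family of curves of geometric genus $g$ in $Y\times\PP^1$, of dimension at least $2b+3>g$.

At a general member, the tangent space of such a family injects into $H^0(\mathcal N)$, where $\mathcal N$ is the normal sheaf of $(f,h)$ modulo torsion; see \cite[\S3.B]{HM}. Thus $h^0(\mathcal N)>g$, and $\mathcal N$ is nonspecial. Since $\deg\mathcal N\le2g-2+2d-6(q-1)$, Riemann-Roch gives
\[
2b+3\le g+2d-6q+5 .
\]
This says that $2d\ge g+2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACGH}
E.~Arbarello, M.~Cornalba, P.~Griffiths, and J.~Harris, \emph{Geometry of algebraic curves. Vol.~I}, Springer-Verlag, 1985.

\bibitem{BKS}
E.~Ballico, C.~Keem, and D.~Shin, \emph{Pencils on coverings of a given curve whose degree is larger than the Castelnuovo-Severi lower bound}, Bull. Inst. Math. Acad. Sin. (N.S.) \textbf{2} (2007), 103--107.

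\bibitem{BM}
W.~D. Brownawell and D.~W. Masser, \emph{Zero estimates with moving targets}, J. London Math. Soc. (2) \textbf{95} (2017), 441--454.

\bibitem{CE}
G.~Casnati and T.~Ekedahl, \emph{Covers of algebraic varieties. I}, J. Algebraic Geom. \textbf{5} (1996), 439--460.

\bibitem{CLV}
I.~Coskun, E.~Larson, and I.~Vogt, \emph{Stability of Tschirnhausen bundles}, arXiv:2207.07257.

\bibitem{DG}
G.~A. Dill and F.~Gallinaro, \emph{Likely intersections in powers of the multiplicative group}, arXiv:2506.07550.

\bibitem{Fuentes}
L.~Fuentes Garc\'{\i}a, \emph{Pencils on double coverings of curves}, arXiv:math/0701472.

\bibitem{Gallinaro}
F.~Gallinaro, \emph{Exponential sums equations and tropical geometry}, arXiv:2203.13767.

\bibitem{HM}
J.~Harris and I.~Morrison, \emph{Moduli of curves}, Springer-Verlag, 1998.

\bibitem{Jouanolou}
J.-P. Jouanolou, \emph{Une suite exacte de Mayer-Vietoris en $K$-th\'eorie alg\'ebrique}, Lecture Notes in Math., vol.~341, Springer-Verlag, 1973, 293--316.

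\bibitem{KKO}
T.~Kato, C.~Keem, and A.~Ohbuchi, \emph{On triple coverings of irrational curves}, Tsukuba J. Math. \textbf{21} (1997), 421--441.

\bibitem{KeemOhbuchi}
C.~Keem and A.~Ohbuchi, \emph{On the Castelnuovo-Severi inequality for a double covering}, preprint, 2004.

\bibitem{KLC}
A.~L. Knutsen and M.~Lelli-Chiesa, \emph{Pencils on general covers of an elliptic curve}, arXiv:2401.03519.

\bibitem{Larson}
H.~K. Larson, \emph{Refined Brill-Noether theory for all trigonal curves}, arXiv:2002.00142.

\bibitem{MS}
D.~Maclagan and B.~Sturmfels, \emph{Introduction to tropical geometry}, Amer. Math. Soc., 2015.

\bibitem{MP}
V.~O. Marcucci and G.~P. Pirola, \emph{Points of order two on theta divisors}, arXiv:1202.1517.

\bibitem{Maroni}
A.~Maroni, \emph{Le serie lineari speciali sulle curve trigonali}, Ann. Mat. Pura Appl. (4) \textbf{25} (1946), 343--354.

\bibitem{MartensSchreyer}
G.~Martens and F.-O. Schreyer, \emph{Line bundles and syzygies of trigonal curves}, Abh. Math. Sem. Univ. Hamburg \textbf{56} (1986), 169--189.

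\bibitem{Miranda}
R.~Miranda, \emph{Triple covers in algebraic geometry}, Amer. J. Math. \textbf{107} (1985), 1123--1158.

\bibitem{Nagata}
M.~Nagata, \emph{On self-intersection number of a section on a ruled surface}, Nagoya Math. J. \textbf{37} (1970), 191--196.

\bibitem{Shin}
D.~Shin, \emph{Base-point-free pencils on triple covers of smooth curves}, arXiv:0806.1849.

\end{thebibliography}
\end{document}
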